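\documentclass[11pt,twoside,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\def\rr{{\mathbb R}}
\def\rn{{{\mathbb R}^n}}
\def\zz{{\mathbb Z}}
\def\nn{{\mathbb N}}
\def\cs{{\mathcal S}}
\def\cm{{\mathcal M}}
\def\cn{{\mathcal N}}
\def\fg{{\mathfrak g}}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{radial}{Radial Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Sharp Strauss Inequalities in Smoothness Spaces of Morrey Type
for All Compact Groups of Rotations
\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
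Primary 46E35, Secondary 42B35.
\endgraf
{\it Key words and phrases}. Radial Lemma, invariant function, Besov-type space,
Triebel-Lizorkin-type space, Besov-Morrey space, Sobolev-Morrey space.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{12cm}{\small
\noindent{\bf Abstract}\quad
Let $G$ be any closed subgroup of $O(n)$. We determine, up to constants independent of
$x\in\rn$, the largest value that a $G$-invariant function of norm one can take at $x$.
The norm may be that of a Besov-type, Triebel-Lizorkin-type, Besov-Morrey or Sobolev-Morrey
space, and all limiting cases are included. We also determine the exact set on which all
invariant elements are continuous. For radial functions this improves the estimate of Sickel,
Yang and Yuan near the origin to the optimal one, and shows that their rate of decay at
infinity cannot be improved.}
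\end{minipage}
\end{center}

\section{Introduction}

Symmetry can make up for a lack of smoothness, and it can force decay. The model for all
statements of this kind is due to Strauss \cite{St}.

\begin{radial}
For $n\ge2$, each radial $f\in W^1_2(\rn)$ has a representative which is continuous on
$\rn\setminus\{0\}$ and satisfies $|f(x)|\le C|x|^{(1-n)/2}\|f\|_{W^1_2(\rn)}$.
\end{radial}

For any other space of symmetric functions, the lemma suggests three questions.
\begin{itemize}
\item[(a)] Where are all elements of the space continuous?
\item[(b)] How fast do they decay at infinity?
\item[(c)] How fast can they grow near the points where continuity fails?
\end{itemize}
Lions \cite{Li} treated $W^1_p(\rn)$. The answers for radial functions in Besov and
Triebel-Lizorkin spaces are due to Sickel and Skrzypczak \cite{SS00} and to Sickel, Skrzypczak
and Vyb\'{\i}ral \cite{SSV}. We are concerned with the larger scales built on Morrey spaces.

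\begin{definition}
For $0<p\le u<\infty$, the \emph{Morrey space} $\cm^u_p$ consists of the measurable
functions $f$ on $\rn$ with
\[
\|f\|_{\cm^u_p}:=\sup_{B\ \mathrm{ball}}|B|^{1/u-1/p}\|f\|_{L^p(B)}<\infty .
\]
For $p\ge1$ and $m\in\nn$, the \emph{Sobolev-Morrey space} $W^m\cm^u_p$ is defined by the norm
$\sum_{|\beta|\le m}\|D^\beta f\|_{\cm^u_p}$.
\end{definition}

The related spaces $B^{s,\tau}_{p,q}$, $F^{s,\tau}_{p,q}$ and $\cn^s_{u,p,q}$ of fractional
smoothness are recalled in Section \ref{spaces}. Our starting point is the main result of
Sickel, Yang and Yuan \cite[Theorems 3.1 and 4.1]{SYY}; for the related compact embeddings
see \cite{YSY2}.

\begin{proposition}[\cite{SYY}]\label{old}
Let $n\ge2$, $0<p<\infty$ and $0\le\tau\le\frac{n-1}{np}$. Suppose that $s>1/p$, or that
$s=1/p$ and $q\le1$. Then radial elements of $B^{s,\tau}_{p,q}$ are continuous for $x\ne0$, and
\[
|f(x)|\le C\,|x|^{\frac{1-n}p+n\tau}\,\|f\|_{B^{s,\tau}_{p,q}} ,
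\]
with an additional factor $1-\log_2|x|$ when $\tau=\frac{n-1}{np}$ and $|x|<1$.
\end{proposition}

We replace this upper bound by a two-sided one, and we allow any closed subgroup $G$ of $O(n)$,
$n\ge2$, in place of $SO(n)$. Throughout, $0<p<\infty$, $0<q\le\infty$, and $A$ is one of the
following spaces, to which we attach an index $r$:
\[
\begin{array}{c|c|l|c}
\text{case}&A&\text{parameters}&r\\ \hline
\mathrm{(B)}&B^{s,\tau}_{p,q}&s\in\rr,\ 0\le\tau<\infty&q\\
\mathrm{(F)}&F^{s,\tau}_{p,q}&s\in\rr,\ 0\le\tau<\infty&p\\
\mathrm{(N)}&\cn^s_{u,p,q}&s\in\rr,\ p\le u<\infty,\ \tau:=1/p-1/u&q\\
\mathrm{(W)}&W^m\cm^u_p&s:=m\in\nn,\ 1\le p\le u<\infty,\ \tau:=1/p-1/u&p
\end{array}
\]
Let $R_GA$ be the subspace of $G$-invariant elements of $A$. The best possible bound at a point
$x$ is
\[
E(x):=\sup\{|f(x)|:\ f\in\cs(\rn)\cap R_GA,\ \|f\|_A\le1\}.
\]
Let $d(x)$ be the dimension of the orbit $Gx$. We put
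\[
\lambda:=n\tau p,\qquad \alpha:=s-\frac np+n\tau,\qquad s_d:=\frac{n-\max\{d,\lambda\}}p .
\]
For $d\in\nn_0$ we say that \emph{condition $(C_d)$} holds if
\begin{itemize}
\item either $s>s_d$,
\item or $s=s_d$, $r\le1$ and, in the cases (B), (F) and (W), also $\lambda\le d$.
\end{itemize}

Our first theorem answers (a)--(c) in terms of $|x|$. Radial functions correspond to $d=n-1$.

\begin{theorem}\label{main1}
Let $d:=\min_{x\ne0}d(x)$. All elements of $R_GA$ are continuous outside the origin if and only
if $(C_d)$ holds. In this case $|f(x)|\le CE(x)\|f\|_A$ for all $f\in R_GA$ and $x\neq0$.
Moreover,
\begin{equation}\label{infty}
\sup_{|x|=t}E(x)\asymp t^{-(d/p-n\tau)_+}\qquad\text{for } t\ge1,
\end{equation}
and, for $0<t<1$,
\begin{equation}\label{origin}
\sup_{|x|=t}E(x)\asymp
\begin{cases}
t^{\alpha}&\text{if }\alpha<0,\\
1-\log_2t&\text{if }\alpha=0\text{ and }\tau>0,\text{ in the cases {\rm(B), (F), (W)}},\\
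(1-\log_2t)^{1/r'}&\text{if }\alpha=0,\text{ in all other cases},\\
1&\text{if }\alpha>0.
\end{cases}
\end{equation}
\end{theorem}

For a general group $E(x)$ depends on the direction of $x$, and it may be finite at some points
of a sphere and infinite at others. To describe it completely, let $\fg$ be the Lie algebra of
$G$, with the norm $|X|^2:=\frac12\operatorname{tr}(X^TX)$. Let
\[
\sigma_1(x)\ge\sigma_2(x)\ge\cdots\ge0
\]
be the singular values of the linear map $\fg\ni X\mapsto Xx\in\rn$, continued by zeros, and put
$\sigma_0(x):=\infty$. One may think of $\sigma_1(x),\sigma_2(x),\ldots$ as the semi-axes of
the orbit. For $i\in\nn$ and $j\in\zz$ let
\begin{equation}\label{aj}
\theta_i:=\min\{1,(i-\lambda)_+\},\qquad
a_j(x):=2^{-j\alpha}\prod_{i=1}^{n-1}\max\{1,2^j\sigma_i(x)\}^{-\theta_i/p}.
\end{equation}
Put $\rho(x):=\sigma_{\lceil\lambda\rceil}(x)$. We call $j$ \emph{coarse} if $2^{-j}>\rho(x)$,
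and \emph{fine} otherwise. Finally, let
\begin{equation}\label{Lambda}
\Lambda(x):=
\begin{cases}
\displaystyle\sum_{j\ge0\ \mathrm{coarse}}a_j(x)
+\big\|(a_j(x))_{j\ge0\ \mathrm{fine}}\big\|_{\ell^{r'}}
&\text{in the cases (B), (F), (W)},\\[3ex]
\big\|(a_j(x))_{j\ge0}\big\|_{\ell^{r'}}&\text{in the case (N)}.
\end{cases}
\end{equation}
The sequence $(a_j(x))_j$ consists of at most $n$ geometric pieces, so $\Lambda(x)$ can always
be evaluated explicitly. The next theorem is the main result of the paper.

\begin{theorem}\label{main2}
Let $G$ be a closed subgroup of $O(n)$, and let $A$ be as above.

{\rm(i)} $E(x)\asymp\Lambda(x)$ for all $x\in\rn$, the value $\infty$ included.

{\rm(ii)} The set $\Omega:=\{x:\Lambda(x)<\infty\}$ is open and consists of those $x$ for which
$(C_{d(x)})$ holds. Every $f\in R_GA$ is continuous on $\Omega$ and satisfies
$|f(x)|\le C\Lambda(x)\|f\|_A$ there.

{\rm(iii)} There is an $f\in R_GA$ which is unbounded near every point of
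$\rn\setminus\Omega$.
\end{theorem}

\begin{remark}
(i) For $1/p<s<n/p-n\tau$, formula \eqref{origin} improves Proposition \ref{old} near the origin
by the factor $|x|^{s-1/p}$. Theorem \ref{main1} also shows that the decay rate in Proposition
\ref{old} is optimal, and so are its bounds for $s=1/p$, including the logarithm. The necessity
of the restrictions on $s$ and $q$ in that proposition was proved for $p>(n-1)/n$ in
\cite[Proposition 4.3]{SYY}. Here it is obtained for all $p$.

(ii) For $\tau=0$ there are several forerunners. The radial case, including the exponent $s-n/p$
at the origin, is treated in \cite{SS00,SSV}. Skrzypczak \cite{Sk} proved decay and local
smoothness for closed groups of rotations. Gro{\ss}e and Schneider \cite{GS} obtained the upper
bound $\operatorname{vol}(Gx)^{-1/p}$ on principal orbits; they work on manifolds, under
geometric assumptions on the action. Skrzypczak and Tintarev \cite{ST} found sharp pointwise
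estimates for block-radial functions in homogeneous Sobolev spaces. As far as we know, a
two-sided estimate for all groups and all points is new even for $\tau=0$.

(iii) All our estimates hold up to constants which depend on $G$. We do not study the best
values of these constants.
\end{remark}

The basic idea, that an invariant function repeats its values along an orbit and pays for each
repetition in the norm, is that of \cite{SS00,Sk,SYY}. There it is implemented by adapted atomic
decompositions. We work with the invariant measure on the orbit instead. Averaging against this
measure gives the upper bounds, and its frequency pieces give the extremal functions.

Section \ref{spaces} contains the definitions, the geometry of orbits and a lemma on sequences.
Continuity and the upper bounds are proved in Section \ref{upper}. Section \ref{lower} contains
the lower bounds and completes the proofs of both theorems. It ends with the versions for
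homogeneous spaces and for radial functions in Sobolev-Morrey spaces. The estimate for the
measure of balls on an orbit is proved in the Appendix.

\subsection*{Notation}

We write $\nn_0:=\nn\cup\{0\}$ and $a_+:=\max\{a,0\}$, and $\lceil a\rceil$ is the least integer
$\ge a$. The exponent $r'$ is given by $1/r'=(1-1/r)_+$. Balls $B(y,t)$ are open. We use
$\widehat f(\xi)=\int f(z)e^{-iz\cdot\xi}\,dz$, and $\eta_j:=2^{jn}\eta(2^j\cdot)$ for a kernel
$\eta\in\cs(\rn)$. A distribution is \emph{continuous} on an open set if it agrees there with a
continuous function, whose values we then use. It is \emph{unbounded near} $x$ if it agrees with
a bounded function on no neighbourhood of $x$. The constants in $\ls$, $\gs$ and $\asymp$ may
depend on $n$, $G$, the parameters of $A$, and fixed auxiliary functions and exponents. Unless
stated otherwise, they do not depend on $x$.

\section{Smoothness spaces and orbits}\label{spaces}

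\subsection{The spaces}

Fix a radial $\Phi\in\cs(\rn)$ such that $\widehat\Phi(\xi)$ equals $1$ for $|\xi|\le1$, equals
$0$ for $|\xi|\ge2$, and decreases strictly in between. Let
$\widehat\varphi(\xi):=\widehat\Phi(\xi)-\widehat\Phi(2\xi)$ and
\[
\Delta_0f:=\Phi*f,\qquad \Delta_jf:=\varphi_j*f\quad(j\in\nn),\qquad
S_Nf:=\sum_{j=0}^N\Delta_jf=\Phi_N*f .
\]

\begin{definition}\label{def}
The \emph{Besov-type}, \emph{Triebel-Lizorkin-type} and \emph{Besov-Morrey spaces} consist of
the $f\in\cs'(\rn)$ for which, respectively,
\begin{align*}
\|f\|_{B^{s,\tau}_{p,q}}&:=\sup_{y\in\rn,\,J\in\zz}2^{Jn\tau}
\Big(\sum_{j\ge J_+}2^{jsq}\|\Delta_jf\|^q_{L^p(B(y,2^{-J}))}\Big)^{1/q},\\
\|f\|_{F^{s,\tau}_{p,q}}&:=\sup_{y\in\rn,\,J\in\zz}2^{Jn\tau}
\Big\|\Big(\sum_{j\ge J_+}2^{jsq}|\Delta_jf|^q\Big)^{1/q}\Big\|_{L^p(B(y,2^{-J}))},\\
\|f\|_{\cn^s_{u,p,q}}&:=\Big(\sum_{j\ge0}2^{jsq}\|\Delta_jf\|^q_{\cm^u_p}\Big)^{1/q}
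\end{align*}
is finite. For $q=\infty$ the sums become suprema.
\end{definition}

\begin{remark}
These are quasi-Banach spaces, continuously embedded in $\cs'(\rn)$ and independent of $\Phi$;
see \cite{YSY} and, for the origin of the last scale, \cite{KY}. Dyadic cubes in place of balls
give equivalent quasi-norms. For $\tau=0$ one recovers $B^s_{p,q}$ and $F^s_{p,q}$. The subspace
$R_GA$ is closed in $A$, and $\Delta_j$ preserves invariance because its kernel is radial.
\end{remark}

The following facts are well known. We include the short argument.

\begin{lemma}\label{sob}
Let $A=W^m\cm^u_p$. Then
\begin{equation}\label{bern}
\|D^\beta\Delta_jf\|_{\cm^u_p}\ls2^{j(|\beta|-m)}\|f\|_A,\qquad j\in\nn_0,\ |\beta|\le m .
\end{equation}
In particular $A\hookrightarrow\cn^m_{u,p,\infty}$. If $p>1$, then also
$A\hookrightarrow F^{m,\tau}_{p,\infty}$.
\end{lemma}

\begin{proof}
Since $\widehat\varphi$ vanishes near $0$, we can write
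$\varphi=\sum_{|\beta|=m}D^\beta\eta^\beta$ with $\eta^\beta\in\cs(\rn)$. Thus
$\Delta_jf=2^{-jm}\sum_{|\beta|=m}\eta^\beta_j*D^\beta f$ for $j\ge1$, and Minkowski's
inequality gives \eqref{bern}. Also, $\sup_j2^{jm}|\Delta_jf|$ is dominated by the sum of the
Hardy-Littlewood maximal functions of the $D^\beta f$, $|\beta|\le m$. The maximal operator is
bounded on $\cm^u_p$ for $1<p\le u<\infty$ by \cite{CF}.
\end{proof}

\subsection{The size of orbits}

For $i\ge1$ the function $\sigma_i$ is continuous and positively homogeneous of degree one, and
$\sigma_i(x)\le|x|$. It is nonzero at $x$ exactly when $i\le d(x)$. Since orbits lie on spheres,
$d(x)\le n-1$. For $t>0$ put
\[
V_x(t):=\prod_{i=1}^{n-1}\max\{1,\sigma_i(x)/t\}^{-1},\qquad \kappa_x(t):=\frac{t^n}{V_x(t)} .
\]
For $t\le R$ we then have
\begin{equation}\label{doubling}
1\le\frac{V_x(R)}{V_x(t)}\le\Big(\frac Rt\Big)^{n-1},\qquad
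\frac Rt\le\frac{\kappa_x(R)}{\kappa_x(t)}\le\Big(\frac Rt\Big)^n .
\end{equation}
Let $\mu_x$ be the image of the Haar probability measure of $G$ under $U\mapsto Ux$.

\begin{lemma}\label{orbit}
For all $x,y\in\rn$ and $t>0$ we have $\mu_x(B(y,t))\ls V_x(t)$. If $y\in Gx$, then
$\mu_x(B(y,t))\asymp V_x(t)$.
\end{lemma}

The point of this lemma is that the constants stay bounded when the orbit degenerates. It is
proved in the Appendix. To state its consequences, let
\[
\delta_x(z):=\dist(z,Gx),\qquad T_x(j,J):=\kappa_x(2^{-j})\,V_x(2^{-J}).
\]

\begin{lemma}\label{tube}
{\rm(i)} For $M\ge0$, $j\in\zz$, $z\in\rn$ and nonempty Borel sets $\Gamma\subset Gx$,
\[
\int_\Gamma(1+2^j|z-y|)^{-M-n}\,d\mu_x(y)\ls V_x(2^{-j})\,(1+2^j\dist(z,\Gamma))^{-M}.
\]

{\rm(ii)} For $j,J\in\zz$ and $y\in\rn$,
\[
\int_{B(y,2^{-J})}(2^j\delta_x(z))^{-1/2}\,(1+2^j\delta_x(z))^{-n}\,dz\ls T_x(j,J).
\]
\end{lemma}

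\begin{proof}
It suffices to prove (i) for $M=0$. By Lemma \ref{orbit} and \eqref{doubling}, the integral is
then $\ls\sum_{l\ge0}2^{-ln}V_x(2^{l-j})\ls V_x(2^{-j})$.

For (ii), let $R:=2^{-J}$ and $Z_t:=\{z\in B(y,R):\delta_x(z)<t\}$. If $t\le R$, then Lemma
\ref{orbit} and Fubini's theorem give
\[
V_x(t)\,|Z_t|\ls\int_{B(y,R)}\mu_x(B(z,2t))\,dz\ls t^n\mu_x(B(y,3R))\ls t^nV_x(R).
\]
Hence $|Z_t|\ls\kappa_x(t)V_x(R)$. This holds for $t>R$ as well, because then
$R^n=\kappa_x(R)V_x(R)\le\kappa_x(t)V_x(R)$. We split the integral according to
$2^{l-1}\le2^j\delta_x(z)<2^l$, $l\in\zz$. By \eqref{doubling} it is
\[
\ls T_x(j,J)\sum_{l\in\zz}2^{-l/2}(1+2^l)^{-n}\max\{2^l,2^{ln}\}\ls T_x(j,J).\qedhere
\]
\end{proof}

\subsection{A sequence space}

For integers $J\le j$ put
\begin{equation}\label{gamma}
\gamma_{j,J}=\gamma_{j,J}(x):=2^{Jn\tau}\,2^{js}\,T_x(j,J)^{1/p}\,a_j(x).
\end{equation}
For a nonnegative sequence $b=(b_j)_{j\ge0}$ let $\|b\|_x:=\|b\|_{\ell^q}$ in the case (N), and
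\[
\|b\|_x:=\sup_{J\in\zz}\big\|(\gamma_{j,J}\,b_j)_{j\ge J_+}\big\|_{\ell^r}
\]
in the other cases. If $0<\rho(x)<\infty$, let $J_0\in\zz$ be the least fine integer. If
$\rho(x)=\infty$, which means $\tau=0$, let $J_0\le0$ be any integer with $2^{-J_0}\ge|x|$. In
both situations the fine $j\ge0$ are exactly those with $j\ge(J_0)_+$. If $\rho(x)=0$, then all
integers are coarse.

\begin{lemma}\label{seq}
{\rm(i)} We have $\gamma_{j,J}\le1$. If $\tau>0$, then also
$\gamma_{j,J}^p\le(2^J\max\{2^{-j},\rho(x)\})^\varepsilon$, where
$\varepsilon:=\lambda+1-\lceil\lambda\rceil>0$.

{\rm(ii)} If $j$ is coarse, then $\gamma_{j,j}=1$. If $\rho(x)>0$ and $j\ge J_0$, then
$\gamma_{j,J_0}^p\ge2^{-n}$.

{\rm(iii)} We have $\sup_jb_j\ls\|b\|_x$ and
\[
\sup\Big\{\sum_{j\ge0}a_j(x)b_j:\ \|b\|_x\le1\Big\}\asymp\Lambda(x).
\]
The supremum may be restricted to finitely supported $b$.
\end{lemma}

\begin{proof}
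We drop $x$ from the notation and write $k:=\lceil\lambda\rceil$. Then $\theta_i=0$ for $i<k$,
$\theta_i=1$ for $i>k$, and $\sum_{i=1}^k(1-\theta_i)=\lambda$. Therefore
$t^\lambda/V(t)=P(t)Q(t)$, where
\[
P(t):=\prod_{i=1}^k\max\{t,\sigma_i\}^{1-\theta_i},\qquad
Q(t):=\prod_{i\ge\max\{k,1\}}\max\{1,\sigma_i/t\}^{\theta_i}.
\]
Since $a_j^p=2^{-j(sp-n+\lambda)}/Q(2^{-j})$, we obtain
\[
\gamma_{j,J}^p=\frac{P(2^{-j})}{P(2^{-J})\,Q(2^{-J})}.
\]
We have $Q\ge1$, and each factor of $P$ is nondecreasing. If $\tau>0$, the last factor of $P$
is $\max\{t,\rho\}^\varepsilon$. This proves (i).

If $\tau>0$, then $P$ is constant on $(0,\rho]$, $Q(t)=1$ for $t\ge\rho$, and $Q(t)\le2^n$ for
$t\ge\rho/2$. If $\tau=0$, then $P\equiv1$ and $Q(2^{-J_0})=1$. This proves (ii).

In the cases (B), (F) and (W), parts (i) and (ii) give
\[
\|b\|_x\asymp\sup_{j\ \mathrm{coarse}}b_j+\|(b_j)_{j\ \mathrm{fine}}\|_{\ell^r};
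\]
for the upper estimate note that $\gamma_{j,J}^p\le2^{-(j-J)\varepsilon}$ when $j$ is coarse.
In all four cases (iii) now follows from H\"older's inequality and its converse.
\end{proof}

\section{On the continuity of invariant functions}\label{upper}

The upper bounds rest on the following inequality. We put
\[
h_x(z):=\big||z|-|x|\big|,\qquad\omega(t):=\frac{t^{1/2}}{1+t}\le1 .
\]
For each $c>0$, the sum $\sum_{j\in\zz}\omega(2^jt)^c$ is bounded uniformly in $t\ge0$. This is
what makes $q$ irrelevant in the case (F). The same phenomenon is familiar from trace theorems;
see \cite{FJ}.

\begin{lemma}\label{key}
Let $M>0$, and let $J\le j$ be integers. If $g\in\cs'(\rn)$ is $G$-invariant and
$\supp\widehat g\subset\{|\xi|\le2^{j+1}\}$, then
\[
T_x(j,J)\,|g(x)|^p\ls\int_\rn|g(z)|^p\,\omega(2^jh_x(z))\,(1+2^J|z-x|)^{-M}\,dz .
\]
\end{lemma}

\begin{proof}
By Nikol'skij's inequality \cite[1.3.2]{Tr}, $\|v\|_{L^\infty}\ls\|v\|_{L^{p/2}}$ for all
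$v\in\cs(\rn)$ with spectrum in $\{|\xi|\le4\}$. We apply it to $v(z)=\Phi(z)g(y+2^{-j}z)$. As
$\Phi(0)>0$, we get
\[
|g(y)|^{p/2}\ls\int|g(z)|^{p/2}w_y(z)\,dz,\qquad w_y(z):=2^{jn}(1+2^j|z-y|)^{-M-n-1}.
\]
A sphere meets a unit ball in a set of uniformly bounded surface measure. Polar coordinates
therefore show that the integral of $||z|-a|^{-1/2}$ over a unit ball is bounded, uniformly in
the ball and in $a\ge0$. After a dilation this yields $\int(2^jh_x)^{-1/2}w_y\,dz\ls1$. By the
Cauchy-Schwarz inequality,
\[
|g(y)|^p\ls\int|g(z)|^p\,(2^jh_x(z))^{1/2}\,w_y(z)\,dz .
\]
We integrate in $y$ with respect to $\mu_x$ over $\Gamma:=Gx\cap B(x,2^{-J})$, where
$g(y)=g(x)$. Lemmas \ref{orbit} and \ref{tube}(i) give
\[
V_x(2^{-J})|g(x)|^p\ls2^{jn}V_x(2^{-j})
\int\frac{|g(z)|^p\,(2^jh_x(z))^{1/2}}{(1+2^j\dist(z,\Gamma))^{M+1}}\,dz .
\]
It remains to note that $\dist(z,\Gamma)\ge h_x(z)$ and
$1+2^j\dist(z,\Gamma)\ge\max\{1,2^J|z-x|\}$.
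\end{proof}

Sobolev-Morrey spaces with $p=1$ need a different tool. We use the following theorem of Maz'ya
\cite[Section 1.4.3]{Ma}. If $1\le m\le n$, $\nu$ is a nonnegative Borel measure and
$g\in C_0^\infty(\rn)$, then
\begin{equation}\label{mazya}
\int|g|\,d\nu\le C(n,m)\,\sup_{z\in\rn,\,t>0}t^{m-n}\nu(B(z,t))\,
\sum_{|\beta|=m}\|D^\beta g\|_{L^1}.
\end{equation}

\begin{lemma}\label{key1}
Let $1\le m\le n$, and let $J\le L$ be integers. If $g\in C^\infty(\rn)$ is $G$-invariant, then
\[
|g(x)|\ls\sup_{j\ge L}\frac{2^{-jm}}{T_x(j,J)}\,
\sum_{|\beta|\le m}2^{L(m-|\beta|)}\|D^\beta g\|_{L^1(B(x,2^{2-J}))}.
\]
\end{lemma}

\begin{proof}
Cover $B(x,2^{-J})$ by balls $B$ of radius $2^{-L}$ whose doubles $2B$ have bounded overlap and
lie in $B(x,2^{2-J})$. By Lemma \ref{orbit}, and since $m\le n$,
\[
\sup_{z,t}t^{m-n}\mu_x(B\cap B(z,t))\ls\sup_{t\le2^{-L}}t^{m-n}V_x(t)
\ls\sup_{j\ge L}\frac{2^{-jm}}{\kappa_x(2^{-j})}.
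\]
Choose $\chi\in C_0^\infty(2B)$ with $\chi=1$ on $B$ and $|D^\beta\chi|\ls2^{L|\beta|}$. Apply
\eqref{mazya} to $\chi g$ and to the restriction of $\mu_x$ to $B$, and sum over $B$. The sum of
the left-hand sides is at least $\mu_x(B(x,2^{-J}))|g(x)|\gs V_x(2^{-J})|g(x)|$.
\end{proof}

\begin{proposition}\label{up}
For all $f\in R_GA$, $x\in\rn$ and $j,N\in\nn_0$,
\[
|\Delta_jf(x)|\ls a_j(x)\|f\|_A\qquad\text{and}\qquad|S_Nf(x)|\ls\Lambda(x)\|f\|_A .
\]
\end{proposition}

\begin{proof}
{\em Step 1.} The cases (B), (F) and (N). Put $b_j:=|\Delta_jf(x)|/a_j(x)$. By Lemma
\ref{seq}(iii) it suffices to show that $\|b\|_x\ls\|f\|_A$. For fixed $J$, the balls
$B_k:=B(x+2^{-J}k/\sqrt n,\,2^{-J})$, $k\in\zz^n$, cover $\rn$. For $j\ge J_+$, Lemma \ref{key}
and \eqref{gamma} give
\begin{equation}\label{local}
(\gamma_{j,J}b_j)^p\ls\sum_{k\in\zz^n}(1+|k|)^{-M}\,2^{J\lambda}
\int_{B_k}2^{jsp}|\Delta_jf(z)|^p\,\omega(2^jh_x(z))\,dz .
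\end{equation}
We choose $M$ with $M\min\{1,q/p\}>n$.

In the case (B) we use $\omega\le1$ and take the $\ell^{q/p}$ quasi-norm in $j$. Its power
$\min\{1,q/p\}$ is subadditive, so we obtain
$\|(\gamma_{j,J}b_j)_{j\ge J_+}\|_{\ell^q}\ls\|f\|_A$.

In the case (F) we sum \eqref{local} over $j\ge J_+$ and use
\[
\sum_{j\ge J_+}2^{jsp}|\Delta_jf(z)|^p\,\omega(2^jh_x(z))
\ls\sup_{j\ge J_+}2^{jsp}|\Delta_jf(z)|^p .
\]
This gives
$\|(\gamma_{j,J}b_j)_{j\ge J_+}\|_{\ell^p}\ls\|f\|_{F^{s,\tau}_{p,\infty}}\le\|f\|_A$.

In the case (N), Lemma \ref{seq}(ii) provides for each $j$ some $J\le j$ with
$\gamma_{j,J}\gs1$. Then \eqref{local} yields
\begin{equation}\label{single}
|\Delta_jf(x)|\ls a_j(x)\,2^{js}\|\Delta_jf\|_{\cm^u_p},
\end{equation}
and hence $\|b\|_{\ell^q}\ls\|f\|_A$.

{\em Step 2.} The case (W). Step 1 and Lemma \ref{sob} give the first inequality for all
$p\ge1$, and the second for $p>1$. Let $p=1$, so that $r'=\infty$. Since
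$\|S_Nf\|_A\ls\|f\|_A$, it suffices to prove $|f(x)|\ls\Lambda(x)\|f\|_A$ for $f$ with compact
spectrum. The first inequality takes care of the coarse indices. So we may assume $\rho(x)>0$,
and we have to show that
\[
|g(x)|\ls\sup_{j\ge L}a_j(x)\,\|f\|_A,\qquad\text{where}\quad
L:=(J_0)_+,\quad g:=\sum_{j\ge L}\Delta_jf .
\]
If $m>n$, then $\alpha>0$ and $a_{j+1}(x)\le2^{-\alpha}a_j(x)$, so the first inequality suffices
again.

Let $m\le n$. We have $\|D^\beta g\|_{\cm^u_1}\ls2^{L(|\beta|-m)}\|f\|_A$ for $|\beta|\le m$.
For $|\beta|<m$ this follows by summing \eqref{bern}. For $|\beta|=m$ it follows from
$g=f-S_{L-1}f$, where $S_{-1}:=0$. Lemma \ref{key1} with $J=J_0$ now gives
\[
|g(x)|\ls\sup_{j\ge L}\frac{2^{-jm}\,2^{-J_0n\tau}}{T_x(j,J_0)}\,\|f\|_A
=\sup_{j\ge L}\frac{a_j(x)}{\gamma_{j,J_0}}\,\|f\|_A ,
\]
and Lemma \ref{seq}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}{\rm(ii)}]
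{\em Step 1.} The set $\Omega$. We have $\sum_{i=1}^d\theta_i=(d-\lambda)_+$ and
$\alpha+(d-\lambda)_+/p=s-s_d$. Hence $a_j(x)\asymp2^{-j(s-s_{d(x)})}$ for $j\ge0$, with
constants depending on $x$. If $\lambda\le d(x)$, then $\rho(x)>0$ and all large $j$ are fine.
Otherwise all $j$ are coarse. Thus $\Lambda(x)<\infty$ is equivalent to $(C_{d(x)})$. The
function $d(\cdot)$ is lower semicontinuous, and $(C_d)$ implies $(C_{d+1})$. So $\Omega$ is
open.

{\em Step 2.} Continuity. Since $S_Nf\to f$ in $\cs'(\rn)$, Proposition \ref{up} leaves us to
prove that $S_Nf$ converges locally uniformly on $\Omega$. Let $x_0\in\Omega$ and $d:=d(x_0)$.
Choose a bounded neighbourhood $\mathcal O$ of $x_0$ on which $\sigma_1,\ldots,\sigma_d$ are
bounded away from zero. In this step constants may depend on $\mathcal O$. For $x\in\mathcal O$
and $j\ge0$,
\begin{equation}\label{near}
a_j(x)\ls2^{-j(s-s_d)},\qquad T_x(j,0)\gs2^{-j(n-d)}.
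\end{equation}
If $s>s_d$, uniform convergence on $\mathcal O$ follows from the first inequality of Proposition
\ref{up}. In the case (N) with $s=s_d$ and $q\le1$ it follows from \eqref{single}. There remain
the cases (B), (F) and (W) with $sp=n-d$ and $r\le1$.

{\em Substep 2.1.} The cases (B) and (F). Lemma \ref{key} with $J=0$ and \eqref{near} give
\[
|\Delta_jf(x)|^p\ls\int2^{jsp}|\Delta_jf(z)|^p\,\omega(2^jh_x(z))\,(1+|z|)^{-M}\,dz,
\qquad x\in\mathcal O .
\]
In the case (B) we replace $\omega$ by $1$ and argue as after \eqref{local}. This shows that
$(\sup_{\mathcal O}|\Delta_jf|)_j\in\ell^q\subset\ell^1$.

In the case (F) the function $\Theta(z):=(1+|z|)^{-M}\sup_j2^{jsp}|\Delta_jf(z)|^p$ is
integrable. Since $p\le1$ and $\sum_{j\ge N}\omega(2^jt)\ls\min\{1,(2^Nt)^{-1/2}\}$, we have
\[
\Big(\sum_{j\ge N}|\Delta_jf(x)|\Big)^p
\ls2^{-N/4}\|\Theta\|_{L^1}+\int_{\{h_x\le2^{-N/2}\}}\Theta(z)\,dz .
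\]
The measure of the shell $\{h_x\le2^{-N/2}\}$ tends to zero uniformly for $x\in\mathcal O$.
Hence so does the right-hand side.

{\em Substep 2.2.} The case (W). Here $p=1$ and $m=n-d$. Lemma \ref{key1} with $J=L=0$ and
\eqref{near} give
\[
|S_Nf(x)-S_{N'}f(x)|\ls\sum_{|\beta|\le m}\|(S_N-S_{N'})D^\beta f\|_{L^1(B(x,4))},
\qquad x\in\mathcal O .
\]
The functions $D^\beta f$ have uniformly bounded integrals over unit balls, so
$S_ND^\beta f\to D^\beta f$ locally in $L^1$. This finishes the proof.
\end{proof}

\section{Exact decay near infinity and exact growth near the singular points}\label{lower}

We first construct the building blocks of the extremal functions. They are localized in
frequency, so they are admissible for all values of $s$, $p$ and $q$.

\begin{lemma}\label{blocks}
There is a $K\in\nn$ such that for all $x\in\rn$ and $j\in\nn_0$ one can find a $G$-invariant
$e_j=e_j^x\in\cs(\rn)$ with the following properties.

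{\rm(i)} $\supp\widehat{e_j}\subset\{2^{j-K-1}\le|\xi|\le2^{j+1}\}$. In particular
$\Delta_le_j=0$ for $|l-j|>K+2$.

{\rm(ii)} For every fixed $M>0$ and multi-index $\beta$, and all $l\in\nn_0$ and $z\in\rn$,
\[
|\Delta_le_j(z)|+2^{-j|\beta|}|D^\beta e_j(z)|\ls(1+2^j\delta_x(z))^{-M}.
\]

{\rm(iii)} $e_j(x)\gs1$.
\end{lemma}

\begin{proof}
Choose a radial $\psi\in\cs(\rn)$ such that $\widehat\psi$ is nonnegative, is supported in
$\{2^{-K-1}\le|\xi|\le2\}$, and equals $1$ for $2^{-K}\le|\xi|\le1$. Put
\[
e_j:=\kappa_x(2^{-j})\,\psi_j*\mu_x .
\]
Then (i) is clear. The functions in (ii) have the form $\kappa_x(2^{-j})\,\eta_j*\mu_x$, where
$\eta$ runs through a finite subset of $\cs(\rn)$. So (ii) follows from Lemma \ref{tube}(i).

We now choose $K$ so that (iii) holds. For radial $\eta\in\cs(\rn)$ the function
$\eta_j*\mu_x$ is constant on $Gx$. Hence, for all $j\in\zz$,
\begin{equation}\label{energy}
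\eta_j*\mu_x(x)=\int\eta_j*\mu_x\,d\mu_x
=(2\pi)^{-n}\int\widehat\eta(2^{-j}\xi)\,|\widehat{\mu_x}(\xi)|^2\,d\xi .
\end{equation}
Let $I_j:=\int_{|\xi|\le2^j}|\widehat{\mu_x}|^2\,d\xi$. Taking $\eta=\Phi$ and using Lemma
\ref{tube}(i), we get $I_j\le C/\kappa_x(2^{-j})$. Next take $\eta=\Phi(\cdot/4)^2$. This
function is nonnegative and is positive near $0$, and $\widehat\eta$ is bounded and supported in
$\{|\xi|\le1\}$. So Lemma \ref{orbit} and \eqref{doubling} give $I_j\ge c/\kappa_x(2^{-j})$. The
constants $c,C>0$ do not depend on $K$. By \eqref{energy} and \eqref{doubling},
\[
(2\pi)^ne_j(x)\ge\kappa_x(2^{-j})\,(I_j-I_{j-K})\ge c-C2^{-K}.
\]
It suffices to take $K$ with $C2^{-K}\le c/2$.
\end{proof}

\begin{proposition}\label{low}
Let $x\in\rn$, and let $b=(b_j)_{j\ge0}$ be nonnegative and finitely supported. Then
$f:=\sum_ja_j(x)b_je_j^x$ satisfies
\[
f(x)\gs\sum_ja_j(x)b_j\qquad\text{and}\qquad\|f\|_A\ls\|b\|_x .
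\]
\end{proposition}

\begin{proof}
The first inequality follows from Lemma \ref{blocks}(iii). We prove the second.

{\em Step 1.} Majorants. Set $b_j:=0$ for $j<0$. Outside the null set $Gx$ define
\[
v_j:=2^{js}a_j(x)\,b_j\,(1+2^j\delta_x)^{-(n+1)/p},\qquad
\widetilde v_j:=v_j\,\omega(2^j\delta_x)^{-1/p}\ge v_j .
\]
By Lemma \ref{blocks},
\begin{equation}\label{major}
2^{ls}|\Delta_lf|\ls\sum_{|j-l|\le K+2}v_j .
\end{equation}
By Lemma \ref{tube}(ii) and \eqref{gamma},
\begin{equation}\label{vj}
2^{Jn\tau}\|\widetilde v_j\|_{L^p(B(y,2^{-J}))}\ls\gamma_{j,J}\,b_j,\qquad j\ge J .
\end{equation}
For any $q$, the $\ell^q$ quasi-norm of $(\omega(2^j\delta_x)^{1/p})_j$ is uniformly bounded.
Thus
\[
\|(v_j)_{j\ge J}\|_{\ell^q}\ls\sup_{j\ge J}\widetilde v_j
\le\Big(\sum_{j\ge J}\widetilde v_j^{\,p}\Big)^{1/p}
\]
pointwise, and \eqref{vj} gives
\begin{equation}\label{vF}
2^{Jn\tau}\big\|\,\|(v_j)_{j\ge J}\|_{\ell^q}\big\|_{L^p(B(y,2^{-J}))}
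\ls\|(\gamma_{j,J}b_j)_{j\ge J}\|_{\ell^p}.
\end{equation}

{\em Step 2.} The cases (B) and (F). By \eqref{major}, the part of the quasi-norm which belongs
to $B(y,2^{-J})$ involves only those $v_j$ with $j\ge J':=J-K-2$. We enlarge the ball to
$B(y,2^{-J'})$. Then we apply \eqref{vj} in the case (B) and \eqref{vF} in the case (F), with
$J'$ in place of $J$.

{\em Step 3.} The cases (N) and (W). Since $a_j(x)\le2^{-j\alpha}$, we have
$v_j\le2^{jn/u}b_j$. We use this bound on balls of radius less than $2^{-j}$. On larger balls we
use \eqref{vj} and $\gamma_{j,J}\le1$. Together they give $\|v_j\|_{\cm^u_p}\ls b_j$, and
\eqref{major} settles the case (N).

In the case (W), Lemma \ref{blocks}(ii) gives $|D^\beta f|\ls\sum_jv_j$ for $|\beta|\le m$. On
$B(y,2^{-J})$ the terms with $j\ge J$ are controlled by \eqref{vF} with $q=1$. For the others,
\[
2^{Jn\tau}\Big\|\sum_{j<J}v_j\Big\|_{L^p(B(y,2^{-J}))}
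\ls2^{-Jn/u}\sum_{j<J}2^{jn/u}b_j\ls\sup_jb_j\ls\|b\|_x .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}{\rm(i)} and {\rm(iii)}]
Proposition \ref{up} gives $E\ls\Lambda$. Proposition \ref{low} and Lemma \ref{seq}(iii) give
$E\gs\Lambda$. This proves (i).

For (iii), let $B$ be a ball with rational centre and radius which contains a point
$x\notin\Omega$, and let $k\in\nn$. Consider the set of all $f\in R_GA$ with
$|\langle f,\chi\rangle|\le k\|\chi\|_{L^1}$ for every $\chi\in C_0^\infty(B)$. It is closed,
convex and symmetric. If it had an interior point, it would contain a neighbourhood of $0$.
Then $E(x)$ would be finite, contrary to (i). By Baire's theorem, some $f\in R_GA$ lies in none
of these countably many sets. This $f$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The first two assertions follow from Theorem \ref{main2}, since $(C_d)$ implies $(C_{d'})$ for
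$d'\ge d$. From now on assume $(C_d)$.

{\em Step 1.} Reduction to an orbit of minimal dimension. Let $|x|=t$. By compactness of the
unit sphere, $\sigma_i(x)\asymp t$ for $1\le i\le d$. Hence
\[
a_j(x)\ls a_j^*(t):=2^{-j\alpha}\max\{1,2^jt\}^{-(d-\lambda)_+/p},
\]
and the two sides are comparable if $d(x)=d$. Put $\rho^*:=\infty$ if $\lambda=0$, $\rho^*:=t$
if $0<\lambda\le d$, and $\rho^*:=0$ if $\lambda>d$. Then $\rho(x)\gs\rho^*$, again with
comparability if $d(x)=d$. Moving a bounded number of indices between the two terms of
\eqref{Lambda} changes its value by a bounded factor. Declaring fine indices coarse cannot
decrease it. Therefore $\sup_{|x|=t}E(x)\asymp\Lambda^*(t)$, where $\Lambda^*(t)$ is
\eqref{Lambda} formed with $a_j^*(t)$ and $\rho^*$.

{\em Step 2.} Let $t\ge1$. The set of coarse $j\ge0$ does not depend on $t$. So
$\Lambda^*(t)=t^{-(d-\lambda)_+/p}\Lambda^*(1)$, and $\Lambda^*(1)$ is finite by $(C_d)$. This
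is \eqref{infty}.

{\em Step 3.} Let $2^{-L}\le t<2^{1-L}$ with $L\in\nn$. Then
\[
a_j^*(t)\asymp2^{-j\alpha}\quad(0\le j<L),\qquad
a_j^*(t)\asymp2^{-L\alpha}\,2^{-(j-L)(s-s_d)}\quad(j\ge L).
\]
By $(C_d)$, the indices $j\ge L$ contribute an amount comparable to $2^{-L\alpha}$. The indices
$j<L$ contribute an amount comparable to $2^{-L\alpha}$ if $\alpha<0$, and to $1$ if $\alpha>0$.
If $\alpha=0$, they contribute $L$ when $\tau>0$ and we are not in the case (N), because then
they are all coarse. Otherwise they contribute $L^{1/r'}$. This is \eqref{origin}.
\end{proof}

For radial functions and $\tau=0$, each single function decays faster than the uniform rate:
$|x|^{(n-1)/p}f(x)\to0$ as $|x|\to\infty$; see \cite[Theorem 10]{SSV}. This fails for every
$\tau>0$.

\begin{proposition}
Let $\tau>0$ and $d:=\min_{x\ne0}d(x)$. There is a smooth $f\in R_GA$ with
\[
\limsup_{|x|\to\infty}|x|^{(d/p-n\tau)_+}|f(x)|>0 .
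\]
In particular, under $(C_d)$, all elements of $R_GA$ vanish at infinity if and only if
$\tau<\frac d{np}$.
\end{proposition}

\begin{proof}
Choose $x_0$ with $|x_0|=1$ and $d(x_0)=d$. Put
\[
x_k:=4^kx_0,\qquad c_k:=a_0(x_k)\asymp4^{-k(d/p-n\tau)_+},\qquad
f:=\sum_{k\ge1}c_k\,e_0^{x_k}.
\]
Let $D_k:=\{4^k/2\le|z|<2\cdot4^k\}$. If $z\notin D_k$, then
$\delta_{x_k}(z)\ge\frac12\max\{|z|,4^k\}$. By Lemma \ref{blocks}(ii), the terms with
$z\notin D_k$ thus add up to $O((1+|z|)^{-M})$ for every $M$. In particular
$|f(x_k)|\gs c_k$ for large $k$.

It remains to show that $f\in A$. We have $\Delta_lf=0$ for $l\ge2$. The functions $\Delta_0f$,
$\Delta_1f$ and $D^\beta f$ are bounded by constant multiples of $v+(1+|\cdot|)^{-(n+1)/p}$,
where $v:=c_k(1+\delta_{x_k})^{-(n+1)/p}$ on $D_k$ and $v:=0$ on $B(0,2)$. As $v\le1$, it
suffices to bound $2^{J\lambda}\int_{B(y,2^{-J})}v^p\,dz$ uniformly for $y\in\rn$ and $J\le0$.
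By Lemmas \ref{tube}(ii) and \ref{seq}(i), the contribution of $D_k$ is
\[
\ls\gamma_{0,J}(x_k)^p\le\min\{1,(2^J4^k)^\varepsilon\}.
\]
The terms with $4^k\le2^{-J}$ form a geometric series. The ball meets only a bounded number of
the $D_k$ with $4^k>2^{-J}$. This gives the required bound.
\end{proof}

\begin{remark}
If $\alpha>0$, then Theorem \ref{main2} takes the simple form
\[
E(x)\asymp\prod_{i=1}^{n-1}(1+\sigma_i(x))^{-\theta_i/p}.
\]
So the Morrey parameter cancels the decay produced by the $\lambda$ longest semi-axes of the
orbit, counted fractionally.

For $G=SO(n_1)\times\cdots\times SO(n_l)$, the semi-axes are the lengths of the blocks of $x$,
the $i$-th one taken $n_i-1$ times. For example, let $G=SO(2)\times SO(2)$ and
$x=(x',x'')\in\rr^4$ with $|x'|\ge|x''|\ge1$. For $\alpha>0$ we get
\[
E(x)\asymp
\begin{cases}
|x'|^{-(1-\lambda)/p}\,|x''|^{-1/p},&0\le\lambda\le1,\\
|x''|^{-(2-\lambda)_+/p},&\lambda\ge1 .
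\end{cases}
\]
For $O(N)$ acting on symmetric matrices by conjugation, the semi-axes are comparable to the
pairwise distances between the eigenvalues.
\end{remark}

\subsection*{Homogeneous spaces}

In the cases (B), (F) and (N), let $\|f\|_{\dot A}$ be obtained from Definition \ref{def} by
using $\varphi_j*f$ for all $j\in\zz$ and dropping the restriction $j\ge0$. Let $\dot\Lambda(x)$
be \eqref{Lambda} with the same restriction dropped. Note that
$\dot\Lambda(2x)=2^\alpha\dot\Lambda(x)$. For $\tau=0$, earlier results for radial and
block-radial functions can be found in \cite{CO,SS12,ST}.

\begin{theorem}
If $f\in\cs'(\rn)$ is $G$-invariant, then
\[
\sum_{j\in\zz}|\varphi_j*f(x)|\ls\dot\Lambda(x)\,\|f\|_{\dot A},\qquad x\in\rn .
\]
The supremum of $|f(x)|$ over all $G$-invariant $f$ with
$\widehat f\in C_0^\infty(\rn\setminus\{0\})$ and $\|f\|_{\dot A}\le1$ is comparable to
$\dot\Lambda(x)$.
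\end{theorem}

\begin{proof}
Index all sequences by $\zz$, and replace $J_+$ by $J$ and $\Delta_jf$ by $\varphi_j*f$. Lemmas
\ref{tube}, \ref{seq}(i), (ii) and \ref{key} were proved for all integers. Lemma \ref{seq}(iii)
follows as before; if $\tau=0$, one lets $J_0\to-\infty$. Step 1 of the proof of Proposition
\ref{up}, the proof of Lemma \ref{blocks}, and the cases (B), (F) and (N) of Proposition
\ref{low} do not use the sign of $j$. They give the two assertions.
\end{proof}

\subsection*{Radial functions in Sobolev-Morrey spaces}

In the case (W) we have $s_{n-1}=\min\{1/p,n/u\}\le m$. Equality requires $m=p=1$ and $u\le n$,
and then $r=1$ and $\lambda\le n-1$. Thus $(C_{n-1})$ always holds. Theorem \ref{main1}
therefore gives the following sharp form of \cite[Theorem 1.4 and Corollary 4.6]{SYY}.

\begin{corollary}
Let $m\in\nn$ and $1\le p\le u<\infty$. Radial elements of $W^m\cm^u_p$ are continuous outside
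the origin. The best bound for $|f(x)|/\|f\|_{W^m\cm^u_p}$ is comparable to
$|x|^{-(n/u-1/p)_+}$ for $|x|\ge1$. For $0<|x|<1$ it is comparable to
\[
\begin{cases}
|x|^{m-n/u}&\text{if }m<n/u,\\
1-\log_2|x|&\text{if }m=n/u\text{ and }p<u,\\
(1-\log_2|x|)^{1-1/p}&\text{if }m=n/u\text{ and }p=u,\\
1&\text{if }m>n/u .
\end{cases}
\]
\end{corollary}

\section{Appendix -- Proof of Lemma \ref{orbit}}

We work in exponential coordinates, a standard device for measuring balls in homogeneous spaces;
compare \cite{Sz}. Let $\mathsf m$ be the Haar probability measure of $G$, and put
$G_t:=\{U\in G:|Ux-x|<t\}$.

{\em Step 1.} Reduction. By invariance, $\mu_x(B(y,t))=\mathsf m(G_t)$ for $y\in Gx$. Any ball
of radius $t$ which meets $Gx$ lies in a ball of radius $2t$ centred on $Gx$. By
\eqref{doubling} it therefore suffices to prove that $\mathsf m(G_t)\asymp V_x(t)$. If $G$ is
finite, then $1/|G|\le\mathsf m(G_t)\le1=V_x(t)$. So let $D:=\dim\fg\ge1$.

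{\em Step 2.} Near the identity. Fix $\epsilon\in(0,1)$ so small that $\exp$ is a diffeomorphism
from $\{X\in\fg:|X|<2\epsilon\}$ onto an open subset of $G$. On
$\mathcal U:=\exp\{|X|<\epsilon\}$, the measure $\mathsf m$ is comparable to Lebesgue measure in
the variable $X$.

Each $X\in\fg$ is skew-symmetric. So it is unitarily diagonalizable, with eigenvalues
$i\vartheta$ where $\vartheta\in\rr$ and $|\vartheta|\le|X|$. For $|\vartheta|\le1$ we have
$|\vartheta|/2\le|e^{i\vartheta}-1|\le|\vartheta|$. Hence
\[
\tfrac12|Xx|\le|e^Xx-x|\le|Xx|,\qquad |X|\le1,\ x\in\rn .
\]
With $Y_t:=\{X\in\fg:|X|<\epsilon,\ |Xx|<t\}$, this gives
\[
\exp Y_t\subset G_t\cap\mathcal U\subset\exp Y_{2t}.
\]
In a suitable orthonormal basis of $\fg$ we have $|Xx|^2=\sum_{i=1}^D\sigma_i(x)^2X_i^2$. Thus
$Y_t$ is contained in the box given by $|X_i|<\min\{\epsilon,t/\sigma_i(x)\}$, $1\le i\le D$,
and it contains this box dilated by $D^{-1/2}$. The volume of the box is comparable to $V_x(t)$.
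Consequently
\[
\mathsf m(G_t\cap\mathcal U)\asymp V_x(t),
\]
with constants depending only on $G$. In particular $\mathsf m(G_t)\gs V_x(t)$.

{\em Step 3.} The whole group. By compactness, $G$ is covered by open sets
$\mathcal V_1,\ldots,\mathcal V_N$ with $\mathcal V_l^{-1}\mathcal V_l\subset\mathcal U$. They
do not depend on $x$ or $t$. If $U_0,U\in G_t\cap\mathcal V_l$, then
$|U_0^{-1}Ux-x|=|Ux-U_0x|<2t$. So each $G_t\cap\mathcal V_l$ is contained in a left translate
of $G_{2t}\cap\mathcal U$. It follows that
\[
\mathsf m(G_t)\le N\,\mathsf m(G_{2t}\cap\mathcal U)\ls V_x(t),
\]
and Lemma \ref{orbit} is proved. \qed

\begin{thebibliography}{99}

\bibitem{CF} F. Chiarenza and M. Frasca, Morrey spaces and Hardy-Littlewood maximal function,
Rend. Mat. Appl. (7) 7 (1987), 273--279.

\bibitem{CO} Y. Cho and T. Ozawa, Sobolev inequalities with symmetry,
Commun. Contemp. Math. 11 (2009), 355--365.

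\bibitem{FJ} M. Frazier and B. Jawerth, A discrete transform and decompositions of distribution
spaces, J. Funct. Anal. 93 (1990), 34--170.

\bibitem{GS} N. Gro{\ss}e and C. Schneider, Symmetries on manifolds: generalizations of the
Radial Lemma of Strauss, arXiv:1803.05351.

\bibitem{KY} H. Kozono and M. Yamazaki, Semilinear heat equations and the Navier-Stokes equation
with distributions in new function spaces as initial data,
Comm. Partial Differential Equations 19 (1994), 959--1014.

\bibitem{Li} P.-L. Lions, Sym\'etrie et compacit\'e dans les espaces de Sobolev,
J. Funct. Anal. 49 (1982), 315--334.

\bibitem{Ma} V. Maz'ya, Sobolev Spaces with Applications to Elliptic Partial Differential
Equations, 2nd ed., Springer, Heidelberg, 2011.

\bibitem{SS00} W. Sickel and L. Skrzypczak, Radial subspaces of Besov and Lizorkin-Triebel
classes: extended Strauss lemma and compactness of embeddings,
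J. Fourier Anal. Appl. 6 (2000), 639--662.

\bibitem{SS12} W. Sickel and L. Skrzypczak, On the interplay of regularity and decay in case of
radial functions II. Homogeneous spaces, J. Fourier Anal. Appl. 18 (2012), 548--582.

\bibitem{SSV} W. Sickel, L. Skrzypczak and J. Vyb\'{\i}ral, On the interplay of regularity and
decay in case of radial functions I. Inhomogeneous spaces,
Commun. Contemp. Math. 14 (2012), 1250005; arXiv:1201.5007.

\bibitem{SYY} W. Sickel, D. Yang and W. Yuan, The radial lemma of Strauss in the context of
Morrey spaces, Ann. Acad. Sci. Fenn. Math. 39 (2014), 417--442. Statements are numbered as in
arXiv:1303.4851.

\bibitem{Sk} L. Skrzypczak, Rotation invariant subspaces of Besov and Triebel-Lizorkin space:
compactness of embeddings, smoothness and decay of functions,
Rev. Mat. Iberoamericana 18 (2002), 267--299.

\bibitem{ST} L. Skrzypczak and C. Tintarev, Pointwise estimates for block-radial functions of
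Sobolev classes, J. Fourier Anal. Appl. 25 (2019), 321--344.

\bibitem{St} W. A. Strauss, Existence of solitary waves in higher dimensions,
Comm. Math. Phys. 55 (1977), 149--162.

\bibitem{Sz} S. J. Szarek, Metric entropy of homogeneous spaces, arXiv:math/9701213.

\bibitem{Tr} H. Triebel, Theory of Function Spaces, Birkh\"auser, Basel, 1983.

\bibitem{YSY} W. Yuan, W. Sickel and D. Yang, Morrey and Campanato Meet Besov, Lizorkin and
Triebel, Lecture Notes in Mathematics 2005, Springer, Berlin, 2010.

\bibitem{YSY2} W. Yuan, W. Sickel and D. Yang, Compact embeddings of radial and subradial
subspaces of some Besov-type spaces related to Morrey spaces,
J. Approx. Theory 174 (2013), 121--139.

\end{thebibliography}

\end{document}
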